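# Instability of all steady states and generic non-convergence in the doubly parabolic Keller–Segel system with logistic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behaviour of the doubly parabolic Keller–Segel system with a logistic term. On the circle, we give explicit conditions under which every steady state is linearly unstable once the signal diffuses slowly enough. We prove the same in every smooth bounded domain of dimension at most three, for slow growth or high cell motility. In these regimes, the initial data whose solutions converge to a steady state form a meagre, Gaussian null set. Thus typical solutions in dimensions one and two are global and never come to rest. The instability persists for fractional diffusions of order close to two. The proof needs neither a classification of steady states nor a Lyapunov functional.

## 1. Introduction

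We consider the system

$$
\partial_t u=\mu\Delta u-\chi\nabla\cdot(u\nabla v)+ru(1-u),\qquad 
\partial_t v=\nu\Delta v-\lambda v+u, \tag{1.1}
$$

with positive parameters and nonnegative data. The domain $\Omega$ is a flat torus, or a smooth bounded domain with Neumann conditions, of dimension $d\le3$. We measure the strength of chemotaxis by

$$K=\frac{\chi}{\mu\lambda}.$$

On $\mathbb T=\mathbb R/2\pi\mathbb Z$, (1.1) is the case $\alpha=\beta=2$ of

$$
\partial_t u=-\mu\Lambda^\alpha u+\chi\partial_x(u\Lambda^{\beta-1}Hv)+ru(1-u),\qquad 
\partial_t v=-\nu\Lambda^\beta v-\lambda v+u, \tag{1.2}
$$

where $\Lambda=\sqrt{-\Delta}$ and $H$ is the Hilbert transform. This family was studied, with $\chi=1$, by Burczak and Granero-Belinchón [2].

### 1.1. Motivation

In simulations of (1.1) and (1.2), peaks of density can form and disappear indefinitely [2, 6, 14]. The analysis in [2] gives an attractor and an upper bound on the number of peaks. Such results are compatible with every solution converging to a stationary pattern. Even the existence of periodic or chaotic orbits would not decide what a typical solution does.

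We therefore ask whether the system can have no stable steady state at all, so that typical solutions must keep moving. The difficulty is that the steady states are unclassified, and the linearization around them is not self-adjoint.

### 1.2. Plan of the paper and overview of the results

Section 2 reviews earlier work, Section 3 fixes notation, and Section 4 states the results. We prove the instability of all steady states in Section 5 (one dimension) and Section 6 (general domains). Generic non-convergence is proved in Section 7, and fractional diffusions are treated in Section 8. Two operator-theoretic lemmas are placed in the Appendix.

### 1.3. Novelties

We know of no earlier theorem that excludes stable steady states of (1.1), or that shows non-convergence for almost all data.

The main idea is to attach a Schrödinger operator to each steady state. The balance between births and deaths forces this operator to have a large positive part. In suitable variables, the resolvent of the full linearization differs from a self-adjoint operator containing this part by a small Hilbert–Schmidt error. An inequality of Kahan [9] then shows that some unstable spectrum survives, however many eigenvalues are involved.

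## 2. Some prior results

### 2.1. Convergence and stable patterns

Solutions are global on $\mathbb T$ [2] and in planar domains [13]. They converge to the constant state when the damping is strong [17]. For $r=0$ in one dimension, all solutions converge [8] and boundary spikes can be stable [3]. For $r>0$, bifurcating patterns and their stability are studied in [12, 16].

Spikes for small $\nu$ were analysed by formal asymptotics in Kolokolnikov, Wei & Alcolado [10] and Kong, Ward & Wei [11]. These works find stable spikes in some regimes and oscillatory instabilities in others.

### 2.2. Oscillations and spatio-temporal chaos

Painter & Hillen [14] observed irregular merging and emerging of peaks numerically. Ei, Izuhara & Mimura [6] studied oscillations, including relaxation oscillations for slow growth, by numerical and formal methods. Steady states in the limit of large motility are considered in [15]. Winkler [18] proved that suitable solutions transiently exceed the carrying capacity by large factors.

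### 2.3. Instability of all equilibria

The closest rigorous work is that of Choi & Seo [4], on the two-dimensional system without growth. Above a mass threshold they prove that all equilibria are unstable. In the parabolic-elliptic case they deduce that singularities are generic. Their proof uses the free energy, which is not available for $r>0$. Section 7 shares with [4] the classical use of backward uniqueness for the adjoint equation [7].

## 3. Preliminaries

### 3.1. Notation

A *steady state* is a smooth nonnegative stationary solution. It is *linearly unstable* if its linearization has an eigenvalue with positive real part. The zero state has the eigenvalue $r$, and all other steady states are strictly positive. It suffices to treat the latter.

We write $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm and $T_+$ for the positive part of a self-adjoint operator $T$.

### 3.2. Rescaling

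Multiply time by $\lambda$ and space by $\sqrt{\lambda/\nu}$, and set $\rho=Ku$, $w=\chi v/\mu$. On $Q=\sqrt{\lambda/\nu}\,\Omega$ we obtain

$$
\partial_t\rho=D\nabla\cdot(\nabla\rho-\rho\nabla w)+a\rho-b\rho^2,\qquad \partial_tw=\Delta w-w+\rho,
$$

where $D=\mu/\nu$, $a=r/\lambda$ and $b=a/K$.

### 3.3. Steady states

For a positive steady state, put

$$
M=\int_Q\rho,\quad A=\max\rho,\quad h=\rho e^{-w},\quad m=\log h,\quad j=De^w\nabla h=D\rho\nabla m,
$$

and let $h_\pm$ be the maximum and minimum of $h$. The stationary equations are

$$\nabla\cdot j=b\rho^2-a\rho,\qquad -\Delta w+w=\rho. \tag{3.1}$$

Integrating the first equation and using $\|w\|_p\le\|\rho\|_p$ gives

$$\int\rho^2=KM,\quad M\le K|Q|,\quad A\ge K,\quad 0<w\le A,\quad \int\rho w\le KM. \tag{3.2}$$

By the last inequality, at least half of the mass lies in $\{w\le2K\}$. Hence

$$M\le 2e^{2K}h_+|Q|. \tag{3.3}$$

### 3.4. The linearized problem

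Define the self-adjoint operator on $L^2(Q)$

$$S=\Delta-1+\rho .$$

Write a perturbation of $(\rho,w)$ as $(U,V)$ with $U=\rho V+e^w\zeta$. Since $D(\nabla U-U\nabla w-\rho\nabla V)=De^w\nabla\zeta+jV$, the eigenvalue problem becomes

$$
\begin{aligned}
\sigma V&=SV+e^w\zeta,\\
(\sigma-a+2b\rho)(\rho V+e^w\zeta)&=\nabla\cdot(De^w\nabla\zeta+jV).
\end{aligned}\tag{3.4}
$$

## 4. Statement of results

### 4.1. Instability of all steady states

**Theorem 1.** *Let $\Omega=\mathbb T$ or $\Omega=(0,\pi)$. Fix $\mu,\chi,\lambda,r>0$ with $K>1$, and assume one of*

$$
\text{(a)}\quad K<2\ \text{ and }\ r<\frac\mu4,\qquad\qquad \text{(b)}\quad r\le\frac{e^{-2K}}{8\pi^2}\,\mu .
$$

*Then there is $\nu_0>0$ such that, for $0<\nu<\nu_0$, every steady state of (1.1) is linearly unstable.*

**Theorem 2.** *Let $\Omega$ be a smooth bounded domain or a flat torus of dimension $d\le3$. Fix $K>1$ and $\lambda,r_0>0$. There is $\nu_0>0$ such that each $\nu\in(0,\nu_0)$ admits $\varepsilon_0>0$ with the following property. If*

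$$\chi=K\lambda\mu,\qquad \mu\ge\nu,\qquad 0<r\le\min\{r_0,\varepsilon_0\mu\},$$

*then every steady state of (1.1) is linearly unstable.*

Theorem 2 covers slow growth at fixed motility, and also large motility at any fixed growth rate.

The condition $K>1$ is necessary. At the constant state, the eigenvalues of (1.1) solve $(\sigma+\mu k^2+r)(\sigma+\nu k^2+\lambda)=\chi k^2$, where $k^2$ is an eigenvalue of $-\Delta$. They are all negative if $K\le1$.

### 4.2. Typical solutions

Let $X$ be the space of pairs in $H^{7/4}(\Omega)\times H^{11/4}(\Omega)$ satisfying the boundary conditions. The nonnegative pairs have nonempty interior in $X$. For a steady state $W_*$, let $\Gamma(W_*)$ be the set of its translates on a torus, and $\{W_*\}$ otherwise.

**Theorem 3.** *Suppose that every steady state of (1.1) is linearly unstable, as in Theorems 1 and 2. There are $\delta>0$ and a countable union $\mathcal N\subset X$ of Lipschitz hypersurfaces such that every global solution $W=(u,v)$ with nonnegative data in $X\setminus\mathcal N$ satisfies*

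$$\limsup_{t\to\infty}\ \operatorname{dist}_X\big(W(t),\Gamma(W_*)\big)\ge\delta\quad\text{for every steady state }W_* .$$

*The set $\mathcal N$ is meagre, and it is null for every nondegenerate Gaussian measure on $X$.*

On the circle, on an interval and in planar domains, almost every solution is therefore global and fails to converge. In three dimensions, almost every solution either blows up or fails to converge.

### 4.3. Fractional diffusions

**Corollary 4.** *Let $\Omega=\mathbb T$, and let the parameters satisfy the hypotheses of Theorem 1 with $\nu<\nu_0$. There is $\eta>0$ such that, for $\alpha,\beta\in(2-\eta,2]$, every steady state of (1.2) is linearly unstable.*

**Remark.** These results prove persistent time dependence. They do not prove chaos, and they do not cover large $r/\mu$ or exponents far from two. The value $r=\mu/4$ coincides with the one-spike positivity threshold computed formally in [11]. We expect that it cannot be increased in (a), but we do not prove this.

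## 5. Proof of Theorem 1: One dimension

We begin with a lemma valid in every dimension.

**Lemma 5.** *Let $K>1$. There are $\delta,c,\ell_0>0$, depending only on $K$ and $\Omega$, with the following property. Suppose that $\sqrt{\lambda/\nu}\ge\ell_0$, and that $\rho>0$ and $w$ satisfy $-\Delta w+w=\rho$, the boundary conditions, and $\int\rho^2=KM$. If $m=\log\rho-w$ obeys $|\nabla m|\le\delta$ and $m\le-1+\delta$, then*

$$\|S_+\|_{HS}^2\ge cM.$$

*Proof.* Take $\delta\le1$, and put $\varphi=(\sqrt\rho-1)_+$ and $G=\frac14(\rho-1)_+$. Then

$$|\nabla\varphi|^2=\nabla G\cdot(\nabla w+\nabla m),\qquad |\nabla G|=\tfrac12\sqrt\rho\,|\nabla\varphi| .$$

Integrating by parts and using $w\ge\log\rho+1-\delta$, we get

$$\|\nabla\varphi\|_2^2\le\int G(\rho-1-\log\rho)+\frac{\delta M}4+\frac\delta2M^{1/2}\|\nabla\varphi\|_2 .$$

The integral is at most $KM/4$, so $\|\nabla\varphi\|_2^2\le CM$ and the last two terms are at most $C\delta M$. Moreover, $\rho-1-\log\rho\le2(\sqrt\rho-1)^2$ for $\rho\ge1$. Hence

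$$\langle S\varphi,\varphi\rangle\ge\frac12\int(\rho-1)\varphi^2-C\delta M .$$

Let $\kappa=(K+1)/2$. On $\{\rho>\kappa\}$ we have $(\rho-1)\varphi^2\ge c\rho^2$, and $\int_{\{\rho>\kappa\}}\rho^2\ge(K-\kappa)M$. For small $\delta$ it follows that $\langle S\varphi,\varphi\rangle\ge2c_0M$, with $c_0=c_0(K)>0$.

Choose a partition $\sum\eta_i^2=1$ at scale $\ell$. We require that $\sum|\nabla\eta_i|^2\le C\ell^{-2}$, that each support has volume at most $C\ell^d$, and that each support meets at most $C$ others. Put $\varphi_i=\eta_i\varphi$. Since $\int\varphi^2\le M$, the IMS localization formula gives, for a large fixed $\ell$,

$$\sum_i\langle S\varphi_i,\varphi_i\rangle=\langle S\varphi,\varphi\rangle-\int\varphi^2\sum_i|\nabla\eta_i|^2\ge c_0M .$$

The nonnegative operator $\Phi=\sum_i\varphi_i\otimes\varphi_i$ satisfies

$$\|\Phi\|_{HS}^2=\sum_{i,k}\langle\varphi_i,\varphi_k\rangle^2\le C\sum_i\|\varphi_i\|_2^4\le C\ell^d\int\varphi^4\le C\ell^dKM .$$

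The claim follows from $c_0M\le\operatorname{tr}(S_+\Phi)\le\|S_+\|_{HS}\|\Phi\|_{HS}$. ∎

*Proof of Theorem 1.* Set $L=2\pi\sqrt{\lambda/\nu}$ and $\varepsilon^2=a/D$. Then $Q$ is a circle of length $L$ or an interval of length $L/2$. The numbers

$$L^2/D=4\pi^2\lambda/\mu,\qquad (\varepsilon L)^2=4\pi^2r/\mu$$

are independent of $\nu$. Below, constants depend only on $\mu,\chi,\lambda,r$, and $L$ is large. Fix a positive steady state and put $\theta=M/|Q|\le K$.

**Step 1. (A priori estimates)** We claim that

$$|j|\le C\theta L,\qquad |m'|\le C/L,\qquad c\theta\le h_-\le h_+\le Ch_- . \tag{5.1}$$

By even reflection, we may work on the circle in this step. The flux $j$ vanishes at a critical point of $h$, and $j'\ge-a\rho$. Thus $|j|\le aM$. We next show that $\rho\ge c\theta$.

In case (b), we use $|h'|\le aM/D$ and (3.3):

$$h_+-h_-\le\frac{aML}{2D}\le e^{2K}(\varepsilon L)^2h_+\le\frac{h_+}2 .$$

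Therefore $\rho\ge h_-\ge h_+/2\ge c\theta$.

In case (a), write $w=k*\rho$ with $k=\frac12e^{-|x|}$. This gives $|w'|\le w$ and $w^2\le k*\rho^2$. The function

$$P=\rho+\tfrac12(w'^2-w^2)$$

satisfies $P\le\rho$ and $P'=j/D$. By (3.1),

$$P''+\varepsilon^2P\ge\varepsilon^2\Big(\frac{\rho^2}K-\frac{w^2}2\Big).$$

The periodic Green function of $\partial_x^2+\varepsilon^2$ is

$$\psi(x)=\frac{\cos(\varepsilon(x-L/2))}{2\varepsilon\sin(\varepsilon L/2)},\qquad 0\le x\le L .$$

Since $\varepsilon L<\pi$, we have $\psi\ge cL$ and $|\psi'|\le\frac12$. Hence $k*\psi\le(1+C/L)\psi$. As $K<2$, we conclude that

$$\rho\ge P\ge\varepsilon^2\Big(\frac1K-\frac12-\frac CL\Big)\,\psi*\rho^2\ge c\theta .$$

In both cases $|m'|=|j|/(D\rho)\le CL/D\le C/L$. This gives $h_+\le Ch_-$, and (3.3) completes (5.1).

**Step 2. (Lower bounds for $S_+$)** Let $\delta$ be as in Lemma 5. Suppose that $m>-1+\delta$ somewhere. By (5.1), $m\ge-1+\delta/2$ on an interval of length $c\delta L$. On that interval, $e^{w-1}\ge w$ gives

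$$w''+(e^{\delta/2}-1)w\le0 .$$

For large $L$, this contradicts $w>0$ by Sturm comparison. Thus Lemma 5 applies.

Next, let $\rho(x_0)=A$. Then $|w'(x_0)|=|m'(x_0)|\le C/L$ and $|w''|\le A$. Hence $\rho\ge A/e$ for $|x-x_0|\le A^{-1/2}$. For $0<\kappa\le\sqrt A$, the Rayleigh quotient of $S$ at $e^{-\kappa\operatorname{dist}(x,x_0)}$ is at least $c\kappa\sqrt A-\kappa^2-1$. Taking $\kappa$ to be a small multiple of $\sqrt A$, we arrive at

$$\|S_+\|_{HS}\ge c\sqrt M,\qquad \|S_+\|_{HS}\ge cA-1. \tag{5.2}$$

**Step 3. (The resolvent)** Let $z=C_0A$, where $C_0\ge\max\{2,2a\}$ will be chosen below. The constants in this step do not depend on $C_0$. Put

$$R=(z-S)^{-1},\qquad q=z-a+2b\rho .$$

Then $\|R\|\le2/z$ and $z/2\le q\le Cz$. Let $Y=L^2(Q,e^wdx)$, and let $Z$ be $H^1(Q)$ with the norm

$$\|\zeta\|_Z^2=\int e^w\big(D|\zeta'|^2+q|\zeta|^2\big).$$

Since $e^w\ge1$ and $D\ge cL^2$,

$$\|\zeta\|_\infty^2\le|Q|^{-1}\|\zeta\|_2^2+2\|\zeta\|_2\|\zeta'\|_2\le\gamma\|\zeta\|_Z^2,\qquad \gamma=\frac{C}{L\sqrt z}.$$

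So every orthonormal basis $(e_i)$ of $Z$ satisfies $\sum|e_i(x)|^2\le\gamma$. Consequently, multiplication by a function $f$, as a map $Z\to L^2$, has Hilbert–Schmidt norm at most $\sqrt\gamma\,\|f\|_2$.

Let $\iota:Z\to Y$ be the inclusion, and define $E,F,N:Z\to L^2$ by

$$E\eta=e^w\eta,\qquad F\eta=\rho\eta,\qquad N\eta=q\rho\eta+j\eta' .$$

From $e^w\le C\rho/\theta$, $\int\rho^2=K\theta|Q|$ and (5.1), we obtain

$$
\begin{gathered}
\|\iota\|\le Cz^{-1/2},\qquad \|\iota\|_{HS}\le Cz^{-1/4},\qquad \|E\|_{HS}\le C\theta^{-1/2}z^{-1/4},\\
\|F\|\le C\theta^{1/2}z^{-1/4},\qquad \|N\|\le C\theta^{1/2}z^{3/4}.
\end{gathered}\tag{5.3}
$$

In the last bound we used $\|j\|_\infty D^{-1/2}\le C\theta\le C\theta^{1/2}$.

Let $\mathcal L$ be the linearization, and consider $(z-\mathcal L)(U,V)=(\rho f+e^wg,\,f)$. In the variables of (3.4), its weak form is

$$V=R(f+E\zeta),\qquad \zeta=\iota^*g+F^*f-N^*V .$$

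Set $G=N^*RE$ and $J=F^*-N^*R$. By (5.3),

$$\|G\|_{HS}\le Cz^{-1/2},\qquad \|J\|\le C\theta^{1/2}z^{-1/4}.$$

Fix $C_0$ so large that $\|G\|\le\frac12$, and put $\Sigma=(1+G)^{-1}$. The solution operator $T:(f,g)\mapsto(V,\zeta)$ on $L^2\oplus Y$ is

$$
T=T_0+\begin{pmatrix}RE\Sigma J& RE\Sigma\iota^*\\ \iota\Sigma J&-\iota\Sigma G\iota^*\end{pmatrix},\qquad T_0=\begin{pmatrix}R&0\\0&\iota\iota^*\end{pmatrix}.
$$

The four blocks have Hilbert–Schmidt norms at most

$$C\begin{pmatrix}z^{-3/2}&\theta^{-1/2}z^{-7/4}\\ \theta^{1/2}z^{-1/2}&z^{-3/2}\end{pmatrix}.$$

Now multiply the norm of $Y$ by $\theta^{-1/2}z^{-5/8}$. This balances the off-diagonal blocks and leaves $T_0$ compact and self-adjoint. In the new norm,

$$\|T-T_0\|_{HS}\le Cz^{-9/8}. \tag{5.4}$$

**Step 4. (Conclusion)** Suppose that the steady state is not linearly unstable. Every nonzero eigenvalue of $T$ equals $(z-\sigma)^{-1}$ with $\operatorname{Re}\sigma\le0$, so its real part is at most $1/z$. For $0<s<z$ we have $(z-s)^{-1}-z^{-1}\ge s/z^2$. Lemma A.1 and (5.4) therefore give

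$$\|S_+\|_{HS}\le z^2\|(T_0-z^{-1})_+\|_{HS}\le Cz^{7/8}\le CA^{7/8}.$$

Comparing with (5.2), we find first $A\le C$ and then $M\le C$. But

$$\rho\ge h_-\ge ch_+\ge cAe^{-A}\ge c,$$

so $M\ge cL$. This is impossible for large $L$. ∎

## 6. Proof of Theorem 2: General domains

Put $a_0=r_0/\lambda$. We first treat the limits reached as $a/D\to0$. In Steps 1 and 2, $a\in[0,a_0]$ and $b=a/K$, while $(\rho,w)$ is any solution of

$$-\Delta w+w=\rho=he^w,\qquad h>0\text{ constant},\qquad \int\rho^2=KM. \tag{6.1}$$

Here $j=0$, and (3.2) holds. Also $m\le-1$, since otherwise $\rho>w$ everywhere, whereas $\int\rho=\int w$.

**Step 1. (The limit $D=\infty$)** In this limit $\zeta$ is constant, and the second equation of (3.4) is replaced by its integral. With $p=M^{-1}\int U$, the problem reads

$$\sigma V=S_MV+p\rho,\qquad \sigma p=-ap+\langle\xi,V\rangle, \tag{6.2}$$

where

$$S_M=S-\frac{\rho\otimes\rho}{M},\qquad \xi=\frac{2(a\rho-b\rho^2)}M .$$

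We claim that (6.2) has an eigenvalue with positive real part if $\nu<\nu_0(K,\lambda,a_0,\Omega)$. Suppose that it has none.

Let $B=\int\rho^4/\int\rho^3$. By Cauchy–Schwarz, $K\le\int\rho^3/\int\rho^2\le B$. Thus $\|\rho^2\|_2\le B\|\rho\|_2$, and so $\|\rho\|_2\|\xi\|_2\le4aB$.

Give $L^2\oplus\mathbb C$ the squared norm $\|V\|_2^2+t^2|p|^2$. The operator in (6.2) is $S\oplus(-a)+\mathcal B$, with

$$\|\mathcal B\|_{HS}^2=K^2+t^{-2}\|\rho\|_2^2+t^2\|\xi\|_2^2 .$$

As $z\to+\infty$, its resolvent at $z$ differs from that of $S\oplus(-a)$ by at most $(1+o(1))z^{-2}\|\mathcal B\|_{HS}$ in Hilbert–Schmidt norm. Apply Lemma A.1 as in Step 4 of Section 5, let $z\to\infty$, and optimize in $t$. This gives

$$\|S_+\|_{HS}^2\le2K^2+16a_0B. \tag{6.3}$$

For a lower bound we test with a power of $\rho$, as in Crandall & Rabinowitz [5]. Since

$$\int|\nabla\rho^{3/2}|^2=\frac34\int\rho^3(\rho-w)\le\frac34\int\rho^4,$$

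we have $\|S_+\|_{HS}\ge B/4-1$. Then (6.3) yields $B\le C$, and Lemma 5 yields $M\le C$. Here $C$ is independent of $\nu$.

Under the probability measure $\mathbb P=\rho\,dx/M$, we have $\mathbb E\rho=K$, $\mathbb E\rho^2\le KB$ and $\mathbb Ew\le K$. Hence

$$\mathbb P(\rho>1)\ge\frac{(K-1)^2}{KB}\ge c .$$

By Markov's inequality, there is a point where $\rho>1$ and $w\le2K/c$. Thus $h\ge e^{-2K/c}$ and $M\ge e^{-2K/c}|Q|$. This contradicts $M\le C$ for small $\nu$, and proves the claim.

Fix such a $\nu$ from now on.

**Step 2. (The limit $D<\infty$, $a=0$)** For $a=0$, the system (6.2) is triangular. Step 1 therefore shows that $S_M$ has a positive eigenvalue.

Let $\mathcal D=-D\rho^{-1}\nabla\cdot(\rho\nabla\,\cdot)$. It is self-adjoint and nonnegative on $L^2(\rho\,dx)$, and its kernel consists of the constants. For $\sigma>0$, eliminating $\zeta$ from (3.4) gives

$$\big[S-\sigma-\rho\,\sigma(\sigma+\mathcal D)^{-1}\big]V=0 .$$

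The operator in brackets is self-adjoint on $L^2$, and its top eigenvalue is continuous in $\sigma$. As $\sigma\downarrow0$, this eigenvalue tends to the top eigenvalue of $S_M$, which is positive. It is negative for large $\sigma$. So (3.4) has a positive eigenvalue.

**Step 3. (Compactness)** Suppose that the theorem fails. Then there are positive steady states that are not linearly unstable, with parameters $a_n\le a_0$, $D_n\ge1$ and $a_n/D_n\to0$. We may assume that $a_n\to a$ and $D_n\to D\in[1,\infty]$. If $D<\infty$, then $a=0$.

By (3.2), $\rho_n$ is bounded in $L^2$. So $w_n$ is bounded in $H^2$, which embeds in $L^\infty$ because $d\le3$. Moreover,

$$-\nabla\cdot(e^{w_n}\nabla h_n)\le\frac{a_n}{D_n}e^{w_n}h_n,\qquad \int h_n\le K|Q| .$$

Moser's estimate bounds $h_n$, and hence $\rho_n$, in $L^\infty$. Elliptic regularity in (3.1) now bounds $w_n$ in every $W^{2,p}$ with $p<\infty$, and gives

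$$\|\nabla h_n\|_\infty\le Ca_n/D_n,\qquad \|j_n\|_\infty D_n^{-1/2}\le Ca_nD_n^{-1/2}\to0 .$$

A subsequence converges uniformly to a solution of (6.1). The limit is nonzero because $\max\rho_n\ge K$.

**Step 4. (Persistence of the eigenvalue)** Let $\mathcal G_n$ be the weak inverse of $e^{w_n}-D_n\nabla\cdot(e^{w_n}\nabla\,\cdot)$. Then (3.4) is the fixed point equation for the compact operator on $L^2\oplus L^2$

$$
T_n(\sigma)\binom V\zeta=\begin{pmatrix}(1-\Delta)^{-1}\big[(\rho_n-\sigma)V+e^{w_n}\zeta\big]\\[2pt]
\mathcal G_n\big[e^{w_n}\zeta-(\sigma-a_n+2b_n\rho_n)(\rho_nV+e^{w_n}\zeta)+\nabla\cdot(j_nV)\big]\end{pmatrix}.
$$

The energy estimate gives $\|\mathcal G_n\nabla\cdot(j_nV)\|_2\le\|j_n\|_\infty D_n^{-1/2}\|V\|_2$.

If $D<\infty$, then $\mathcal G_n$ converges in norm, because the coefficients converge uniformly. If $D=\infty$, then $\zeta=\mathcal G_nf$ satisfies $\|\nabla\zeta\|_2\le D_n^{-1/2}\|f\|_2$ and $\int e^{w_n}\zeta=\int f$. By Poincaré's inequality, $\mathcal G_n$ converges in norm to $f\mapsto\int f/\int e^w$.

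Thus $T_n(\sigma)\to T(\sigma)$ in norm, locally uniformly in $\sigma$. The nonzero fixed points of $T(\sigma)$ are the eigenfunctions of the problem in Step 1 or Step 2. That problem has an eigenvalue with positive real part, and large real numbers are not eigenvalues. By Lemma A.2, the $n$-th steady state is linearly unstable for large $n$. This is a contradiction. ∎

## 7. Proof of Theorem 3: Generic non-convergence

**Step 1. (The semiflow)** Let $X_0=L^2\times H^1$, with norm $\|\cdot\|$. Let $\mathcal A=\operatorname{diag}(1-\mu\Delta,1-\nu\Delta)$, with the boundary conditions, and let $X_s$ be its scale of fractional power spaces. Then $X=X_{7/8}$, and (1.1) has the form

$$W'+\mathcal AW=\mathcal F(W),$$

where $\mathcal F:X\to X_0$ is a quadratic polynomial. It generates a smooth local semiflow $\Phi_t$ on $X$ [7].

By Sobolev embedding in $d\le3$, the derivative $\mathcal F'(W)$ extends to a bounded operator $X_{1/2}\to X_0$, depending continuously on $W\in X$. Derivatives of $\Phi_t$, and differences of two solutions, thus solve equations

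$$Z'+\mathcal AZ=\mathcal B(t)Z,\qquad \mathcal B(t):X_{1/2}\to X_0\ \text{bounded}.$$

Their evolution operators on $X_0$ depend continuously on $\mathcal B$.

We use the following backward uniqueness theorem [1]. Let $\mathcal A$ be positive and self-adjoint on a Hilbert space, and let $y\in L^2(0,T;D(\mathcal A))$ satisfy $|y'+\mathcal Ay|\le C|\mathcal A^{1/2}y|$. If $y(T)=0$, then $y\equiv0$.

Since $\mathcal B(t)^*:X_0\to X_{-1/2}$ is bounded, this applies to the time-reversed adjoint equation in $X_{-1/2}$. Hence $D\Phi_t(W_0)X$ is dense in $X_0$.

**Step 2. (Unstable cones)** Fix a steady state, with linearization $\mathcal L$ and orbit $\Gamma$. Choose $\gamma>0$ so that the line $\operatorname{Re}\sigma=\gamma$ misses the spectrum and has an eigenvalue to its right.

For $p\in\Gamma$, let $\Pi_p$ be the spectral projection of the linearization at $p$ for $\operatorname{Re}\sigma>\gamma$. It depends continuously on $p$. Set

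$$\mathcal C_p=\{Z:\|(1-\Pi_p)Z\|\le\|\Pi_pZ\|\}.$$

For large $T$, the operator $e^{T(\mathcal L-\gamma)}$ expands the range of the projection by a factor $4$, and contracts its kernel by a factor $4$.

By Step 1, this has the following consequence. Let two solutions start sufficiently close to $p$ in $X$, with difference $Z(0)\in\mathcal C_p$, and let $p'\in\Gamma$ be sufficiently close to $p$. Then

$$Z(T)\in\mathcal C_{p'},\qquad \|\Pi_{p'}Z(T)\|\ge2\|\Pi_pZ(0)\|,\qquad \|Z(T)\|\le C\|Z(0)\|. \tag{7.1}$$

Choose $\eta$ small and then $\delta\ll\eta$. Suppose that two solutions remain within distance $\delta$ of $\Gamma$ in $X$ for all $t\ge0$, and that the first starts within $\delta$ of $p_0\in\Gamma$. We claim that their difference cannot satisfy

$$Z(0)\in\mathcal C_{p_0},\qquad 0<\|Z(0)\|\le\eta. \tag{7.2}$$

Indeed, take $p_n\in\Gamma$ within $\delta$ of the first solution at time $nT$. The topologies of $X$ and $X_0$ agree on the compact set $\Gamma$. So (7.1) can be iterated as long as $\|Z(nT)\|\le\eta$. At some step we reach

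$$\eta<\|Z(nT)\|\le C\eta,\qquad \|\Pi_{p_n}Z(nT)\|\ge\eta/2 .$$

On the other hand, $Z(nT)=p'-p_n+O(\delta)$ for some $p'\in\Gamma$. Tangent vectors to $\Gamma$ lie in the kernel of the linearization, and hence in $\ker\Pi_{p_n}$. Therefore $\|\Pi_{p_n}Z(nT)\|=o(\eta)+O(\delta)$, a contradiction.

**Step 3. (The exceptional set)** For $N\in\mathbb N$, let $\mathcal E_N$ be the set of data whose solutions are global and stay at distance less than $\delta$ from $\Gamma$ for $t\ge N$. Take $W_0\in\mathcal E_N$, and $p_0\in\Gamma$ at distance less than $\delta$ from $\Phi_N(W_0)$.

By Step 1, there is $e\in X$ such that $D\Phi_N(W_0)e$ lies in the interior of $\mathcal C_{p_0}$. Suppose that two data near $W_0$ differ by $se+y$, with $s\ne0$ and $\|y\|_X\le c|s|$ for a small $c$. Since $\Phi_N$ is $C^1$, their images satisfy (7.2). They cannot both belong to $\mathcal E_N$.

Thus, near $W_0$, the set $\mathcal E_N$ lies in a Lipschitz graph over a complement of $e$. By separability, countably many such graphs cover $\bigcup_N\mathcal E_N$.

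The estimates in Step 3 of Section 6, applied with fixed parameters and followed by elliptic regularity, show that the steady states form a compact subset of $X$. Cover it by finitely many balls of radii $\delta_i/2$, where $\delta_i$ is given by Step 2 for the centre. Let $\mathcal N$ be the union of all the resulting graphs, and let $\delta=\frac12\min\delta_i$. This gives the stated inequality.

Each graph is nowhere dense. It also meets every line in at most one point, provided the direction of the line is close to $e$. This direction can be chosen in the dense Cameron–Martin space of a given nondegenerate Gaussian measure. Fubini's theorem then shows that the graph is null. ∎

## 8. Proof of Corollary 4: Fractional diffusions

Suppose that (1.2) has steady states $(u_n,v_n)$ that are not linearly unstable, with $(\alpha_n,\beta_n)\to(2,2)$. Integration gives $\|u_n\|_2^2\le2\pi$. The drifts

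$$g_n=\Lambda^{\beta_n-1}H(\lambda+\nu\Lambda^{\beta_n})^{-1}u_n$$

are then bounded in $H^1$. The first equation bounds $\Lambda^{\alpha_n}u_n$ in $H^{-1}$, so $u_n$ is bounded in $H^{3/4}$. Along a subsequence, $u_n$ and $g_n$ converge uniformly to the density and drift of a steady state of (1.1). This state is linearly unstable by Theorem 1.

For $\operatorname{Re}\sigma>0$, eliminating the signal turns the eigenvalue problem into $U=T_n(\sigma)U$, where

$$
T_n(\sigma)U=(\sigma+\mu\Lambda^{\alpha_n})^{-1}\Big[\chi\partial_x\big(g_nU+u_n\Lambda^{\beta_n-1}H(\sigma+\lambda+\nu\Lambda^{\beta_n})^{-1}U\big)+r(1-2u_n)U\Big].
$$

The bracket converges in operator norm from $L^2$ to $H^{-1}$. The first factor is compact from $H^{-1}$ to $L^2$, and it also converges in norm. Both limits are locally uniform in $\sigma$. Lemma A.2 gives an eigenvalue with positive real part for large $n$, a contradiction. ∎

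## Appendix A. Auxiliary lemmas

The first lemma is a consequence of Kahan's matrix inequality [9]. We include its proof.

**Lemma A.1.** *Let $T_0$ and $T$ be compact operators on a separable Hilbert space, with $T_0$ self-adjoint, and let $s>0$. If all eigenvalues of $T$ have real part at most $s$, then*

$$\|(T_0-s)_+\|_{HS}\le\sqrt2\,\|T-T_0\|_{HS}.$$

*Proof.* In finite dimensions, choose an orthonormal basis in which $T$ is upper triangular. Let $T_1$ be the real part of its diagonal, so that $T_1\le s$, and put $B=T-T_0$. Since $T_0$ is Hermitian,

$$\|T_0-T_1\|_{HS}^2=\sum_i(\operatorname{Re}B_{ii})^2+2\sum_{i>k}|B_{ik}|^2\le2\|B\|_{HS}^2 .$$

If $(e_i)$ is an orthonormal eigenbasis of $T_0$ with eigenvalues $t_i$, then $(t_i-s)_+\le|\langle(T_0-T_1)e_i,e_i\rangle|$. Summing the squares proves the claim.

In general, approximate $T$ and $T_0$ in norm by common finite-dimensional compressions. For any $s'>s$, the compressions of $T$ eventually have spectrum in $\{\operatorname{Re}\le s'\}$. Apply the finite-dimensional bound, pass to the limit by Fatou's lemma, and let $s'\downarrow s$. ∎

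**Lemma A.2.** *Let $T_n(\sigma)$ and $T(\sigma)$ be analytic families of compact operators on a connected open set, with $T_n\to T$ locally uniformly in norm. Suppose that $1-T$ is invertible somewhere, but not at $\sigma_0$. Then every neighbourhood of $\sigma_0$ contains, for all large $n$, a point where $1-T_n$ is not invertible.*

*Proof.* By the analytic Fredholm theorem, $1-T$ is invertible on every small circle around $\sigma_0$. For large $n$, the inverses of $1-T_n$ are uniformly bounded on such a circle. If they existed throughout the disc along a subsequence, the maximum principle would bound them at $\sigma_0$. Then $1-T(\sigma_0)$ would be invertible. ∎
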